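\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ep}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{mth}{Main Result}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Small weights and higher weights of codes from orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the code $\cC_{k,n}$ defined by the Grassmann embedding of the totally
singular $k$--subspaces of the quadric $Q(2n,q)$. Let $D$ be the dimension of this
orthogonal Grassmannian. For every $q$ and $2\leq k\leq n-2$ we classify all words
of weight at most $q^D$, find the $\lceil k/2\rceil$ smallest weights with their
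multiplicities, and determine the first $2n-k+2$ higher weights. For $q$ odd and any
$k\leq n$ we also show that all weights and higher weights are proportional to those
of the Grassmann code, up to a factor $1+O(q^{-(n-k+1)})$.
\end{abstract}
\begin{keyword}
Polar Grassmannians \sep error correcting code \sep weight spectrum \sep
higher weights
\MSC[2010] 51A50 \sep 51E22 \sep 94B27
\end{keyword}
\end{frontmatter}

\section{Introduction}
This paper is about the largest linear sections of an orthogonal Grassmannian in its
Grassmann embedding. The large hyperplane sections are the words of small weight of
the associated code, and the largest sections of a given codimension give its higher
weights.

Subsection~\ref{s11} fixes the geometric notation and Subsection~\ref{s12} reviews
the codes and what is known about them. Our results are stated in
Subsection~\ref{s13}.

\subsection{Orthogonal Grassmannians and alternating forms}\label{s11}
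Let $V$ be a vector space of dimension $2n+1$ over $\FF_q$ with a non--singular
quadratic form $\eta$ and polar form $B$. Write $x^\flat=B(x,\cdot)$. The points of
the \emph{orthogonal Grassmannian} $\Delta_k$ are the totally singular
$k$--subspaces of $V$. Throughout the paper
\[ t=1/q,\qquad s=n-k+1,\qquad D=D(k,n)=2k(n-k)+\tbinom{k+1}{2}, \]
and $[j]=(q^j-1)/(q-1)$.

The Grassmann embedding maps $\Delta_k$ into $\PG(\bigwedge^kV)$, whose hyperplanes
are given by alternating forms $\varphi\in\bigwedge^kV^*$. We write $\varphi(X)$ for
the value of $\varphi$ on a chosen basis of $X$, and $\iota_x\varphi$ for the
contraction with a vector $x$. A form is \emph{decomposable} if it is a product of
linear forms; the zero form is allowed. A non--zero decomposable form is the product
$\det A$ of a basis of a $k$--subspace $A\leq V^*$. It is non--zero exactly on the
complements of its \emph{kernel} $\ker A$.

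Let $K\leq V$ have codimension $c\leq n$ and singular radical
$R(K)=\{x\in K\cap K^\perp:\eta(x)=0\}$. The \emph{type} of $K$ is $(\rho,\ep)$,
where $\rho=c-\dim R(K)$ and $\ep=1,0,-1$ according as $K/R(K)$ is hyperbolic,
parabolic or elliptic. We have $0\leq\rho\leq c$ and $\dim K/R(K)=2(n-c)+1+\rho$.
Thus $\ep=0$ exactly when $\rho$ is even, and all such types occur. Put
\[ W(\rho,\ep)=\bigl(1-\ep t^{s+\lfloor\rho/2\rfloor}\bigr)
\prod_{i=0}^{\lfloor\rho/2\rfloor-1}\bigl(1-t^{2s+2i}\bigr),
\qquad W_{2j+1}=W(2j+1,1). \]

\subsection{Codes and their weights}\label{s12}
The words of $\cC_{k,n}$ are the vectors $(\varphi(X))_{X\in\Delta_k}$. We write
$\wt(\varphi)$ for the weight and put $w(\varphi)=\wt(\varphi)/q^D$. A word is
\emph{decomposable} if some decomposable form yields it; for $q$ even, different
forms may yield the same word. The \emph{higher weight} $d_r$ is the least size
$\wt(\Phi)$ of the support of an $r$--dimensional subcode $\Phi$; see~\cite{Wei}.
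By double counting,
\begin{equation}\label{e:sub}
\wt(\Phi)=\frac{q^D}{1-t}\,\bar w(\Phi),\qquad\text{where }
\bar w(\Phi)=t^r\sum_{\varphi\in\Phi}w(\varphi).
\end{equation}

Evaluating forms on all $k$--subspaces of $V$ gives the Grassmann code $\cG_{k,n}$.
We denote its weight by $\wt_\cG$ and put $g(\varphi)=\wt_\cG(\varphi)/q^{k(\dim V-k)}$.
Nogin~\cite{N} proved that $g(\varphi)\geq1$ for $\varphi\neq0$, with equality
exactly for decomposable forms, and that $g=1+t^2+\dots+t^{2h-2}$ for a $2$--form of
rank $2h$. He also found $d_r(\cG_{k,n})$ for $r\leq2n-k+2$. By Datta and
Dutta~\cite{DD}, $g(\varphi)\geq1+t^2$ for every non--decomposable form.

The codes $\cC_{k,n}$ were introduced by Cardinali and Giuzzi~\cite{CG13}. They
computed length and dimension, found the minimum distance $d$ for $k=n\leq3$, and
proved for $k<n$ that
\[ d\geq\psi_{n-k}(q)(q^{k(n-k)}-1)+1, \]
where $\psi_{n-k}(q)$ is the largest size of a partial spread of $Q(2(n-k),q)$.
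For $k=1$ all higher weights are known; see~\cite{Wan}. For $k=2$ the minimum
distance was found in~\cite{CGKP} for $q$ odd and in~\cite{CG18} for $q$ even; the
latter paper also gives the second smallest weight when $n\neq3$. Recently Kaipa and
Gupta~\cite{KG} determined, for $k=2$ and $q$ odd, the second smallest weight and
$d_1,\dots,d_n$. They also treat hyperbolic and elliptic quadrics.

\subsection{Organisation of the paper and main results}\label{s13}
Section~\ref{s:dec} computes the weights of the decomposable words. The remaining
words are estimated in Section~\ref{s:odd} for $q$ odd and in Section~\ref{s:even}
for $q$ even. In Section~\ref{s:small} we deduce the following.

\begin{mth}\label{m1}
Let $q$ be any prime power and $2\leq k\leq n-2$.
\begin{enumerate}
\item[(i)] Every non--decomposable word of $\cC_{k,n}$ has weight at least
\[ q^D(1-t^s)\Bigl(1+\frac{t^s}{1-t^2}\Bigr)>q^D. \]
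A decomposable form with kernel of type $(\rho,\ep)$ has weight $q^DW(\rho,\ep)$.
\item[(ii)] For $0\leq j<k/2$, the $(j+1)$--th smallest non--zero weight is
$q^DW_{2j+1}$. The number of words of this weight is
\[ \frac{q-1}{2}\,q^{(s+j)(2j+1)}(q^{s+j}+1)
\genfrac{[}{]}{0pt}{}{s+2j}{j}_{q^2}\,|\Delta_{k-2j-1}|. \]
\end{enumerate}
\end{mth}
The case $j=0$ gives $d=q^D-q^{D-s}$. For $k\geq3$ the second smallest weight is
$q^D(1-t^{2s})(1-t^{s+1})$. The range in (i) is optimal: for $k=n-1\geq3$ and every
$q$ there are non--decomposable words of weight less than $q^D$. When $q$ is even,
(ii) still holds for $k=n-1\geq3$ and $j=0,1$.

In Section~\ref{s:high} we determine the higher weights in the whole range covered
by Nogin's theorem for Grassmann codes.

\begin{mth}\label{m2}
Let $q$ be any prime power, $2\leq k\leq n-2$ and $m=2n-k+2$. The higher weights
$d_1,\dots,d_m$ of $\cC_{k,n}$ are as follows.
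\begin{enumerate}
\item[(i)] If $r\leq\max(k,s+1)$, then $d_r=q^D(1-t^s)(1+t+\dots+t^{r-1})$.
\item[(ii)] If $k\geq s+1$, then $d_{k+1}=d_k+q^{D-k}$.
\item[(iii)] If $\max(k,s)+2\leq r\leq m$, then
\[ d_r=q^D\,\frac{1-t^s}{1-t}
\Bigl((1+t^s)(1-t^{s+1})-t^{r-1}+t^{\min(r+s,\,m-1)}\Bigr). \]
\end{enumerate}
\end{mth}
For $k=2$ and $q$ odd, part (i) is the result of~\cite{KG}. Part (iii) adds
$d_{n+1},\dots,d_{2n}$ in that case.

The estimate of Section~\ref{s:odd} comes from a comparison which holds for all
$k$, all words and all $r$.

\begin{mth}\label{m3}
Let $q$ be odd and $1\leq k\leq n$. For every non--zero $k$--form $\varphi$,
\[ \prod_{i=s}^{n}(1-t^i)\prod_{i=s}^{n-1}\Bigl(1-\frac{2t^i}{q-1}\Bigr)
\leq q^{\binom{k+1}{2}}\frac{\wt(\varphi)}{\wt_\cG(\varphi)}
\leq\prod_{i=s}^{n}(1+t^i). \]
The same bounds hold for $q^{\binom{k+1}{2}}d_r(\cC_{k,n})/d_r(\cG_{k,n})$, for
every $r$.
\end{mth}
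We do not obtain the exact value of $d_r$ for $r>m$. For $q$ odd and
$k\in\{n-1,n\}$, our only general bound is Main Result~\ref{m3}.

\section{Decomposable words}\label{s:dec}
\subsection{Counting singular vectors}
If $K/R(K)$ has dimension $\mu$ and sign $\ep$, then the number of singular vectors
of $K$, zero included, is
\begin{equation}\label{e:sing}
q^{\dim K-1}\bigl(1+\ep(q-1)t^{\mu/2}\bigr);
\end{equation}
see~\cite[Chapter 22]{HT}. Hence, for $0\neq a\in V^*$,
\begin{equation}\label{e:lin}
|\{x:\eta(x)=0,\ a(x)=1\}|=q^{2n-1}(1-\ep t^n)\quad\text{for some }\ep\in\{0,\pm1\}.
\end{equation}
Summing over the linear forms which vanish on a subspace $K$ of codimension $c$
gives
\begin{equation}\label{e:out}
|\{x\notin K:\eta(x)=0\}|\geq q^{2n}(1-t^c)(1-t^n).
\end{equation}
Finally, let $N$ be the number of non--zero singular vectors in a non--singular
space of dimension $\mu=2s+1+\rho$ and sign $\ep$. By \eqref{e:sing},
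$t^{\mu-1}N$ equals $1-t^{2s+2j}$ if $\rho=2j$, and
$(1+\ep t^{s+j})(1-\ep t^{s+j+1})$ if $\rho=2j+1$. In both cases
\begin{equation}\label{e:step}
W(\rho+2,\ep)=W(\rho,\ep)\,t^{\mu-1}N.
\end{equation}

\subsection{The weight of a decomposable word}
For a totally singular subspace $Y$, let $\varphi_Y$ be the form induced on
$Y^\perp/Y$ by contracting $\varphi$ with a basis of $Y$. Its support corresponds to
the points of the support of $\varphi$ which contain $Y$. Passing from $\varphi$ to
$\varphi_Y$ does not change $s$.

\begin{lemma}\label{l:dec}
Let $1\leq k\leq n$.
\begin{enumerate}
\item[(1)] Let $K'$ have codimension $k-1$ and type $(\rho',\ep')$. A singular point
of $K'$ equals $X\cap K'$ for exactly $q^{D-2n+k}W(\rho',\ep')$ elements
$X\in\Delta_k$ if it is outside $R(K')$, and for none otherwise.
\item[(2)] A decomposable $k$--form $\varphi$ whose kernel $K$ has type
$(\rho,\ep)$ has $w(\varphi)=W(\rho,\ep)$.
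\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$ with $s$ fixed; (2) is trivial for $k=0$.

(1) If $X\cap K'=\langle x\rangle$, then $X+K'=V$. A non--zero singular vector is
not orthogonal to $V$, so $x\notin R(K')$. For $x\notin R(K')$, the required $X$
correspond to the totally singular complements of $(K'\cap x^\perp)/x$ in
$x^\perp/x$. This subspace has type $(\rho',\ep')$, and $D(k-1,n-1)=D-2n+k$. Now
apply (2) for $k-1$.

(2) Take $K'\supset K$ of codimension $k-1$, and let $\nu$ be the number of singular
points of $K'$ outside $K\cup R(K')$. By (1),
$w(\varphi)=W(\rho',\ep')\,t^{2n-k}\nu$.

If $R(K)\neq0$, choose $K'\not\subseteq R(K)^\perp$. Then $K'$ has type
$(\rho,\ep)$, $R(K')\subset K$ and $\nu=q^{2n-k}$, as required.

If $R(K)=0$ and $R(K')\neq0$, then $K'=K\perp R(K')$ has type $(k-2,\ep)$, and $\nu$
is the number of non--zero singular vectors of $K$. So \eqref{e:step} applies.

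If $R(K)=R(K')=0$, then $\rho=k$ and $\rho'=k-1$. By \eqref{e:sing}, $t^{2n-k}\nu$
equals $1-\ep t^{s+j}$ for $k=2j+1$ and $1+\ep't^{s+j}$ for $k=2j+2$. Both give
$W(k,\ep)$.
\qed\end{proof}

Since $W_{2j+3}/W_{2j+1}=(1+t^{s+j})(1-t^{s+j+1})>1$, the numbers $W_{2j+1}$
increase to $\prod_{i\geq0}(1-t^{2s+2i})$. Therefore
\begin{equation}\label{e:order}
W_1<W_3<W_5<\dots<W(\rho,\ep)\leq1+t^s\qquad\text{whenever }\ep\neq1.
\end{equation}

\section{Odd characteristic}\label{s:odd}
In this section $q$ is odd. We pass from $\cG_{k,n}$ to $\cC_{k,n}$ by making a
basis totally singular one vector at a time. The use of eigenvectors below follows
the treatment of $k=2$ in~\cite{CGKP}. For $k\geq2$, let $2h(\varphi)$ be the
largest rank of a $2$--form $\varphi(y_1,\dots,y_{k-2},\cdot,\cdot)$ with
$y_i\in V$.

\begin{theo}\label{t:comp}
For $1\leq k\leq n$ and $\varphi\neq0$,
\[ \prod_{i=s}^{n}(1-t^i)\prod_{\nu=s+1}^{n}
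\Bigl(1-\frac{2t^{2\nu-\min(\nu,h(\varphi))}}{1-t}\Bigr)
\leq\frac{w(\varphi)}{g(\varphi)}\leq\prod_{i=s}^{n}(1+t^i). \]
\end{theo}
\begin{proof}
Let $\cT_j$ be the set of tuples $(x_1,\dots,x_k)$ on which $\varphi$ is $1$ and
such that $\langle x_1,\dots,x_j\rangle$ is totally singular. Then
\[ w(\varphi)/g(\varphi)=q^{1+2+\dots+k}\,|\cT_k|/|\cT_0|. \]

Fix all entries of a tuple of $\cT_{j-1}$ except $x_j$. Put
$Y=\langle x_1,\dots,x_{j-1}\rangle$ and $i=n-j+1$, and let $a$ be $\varphi$
regarded as a linear form in $x_j$. There are $q^{2n}$ completions in $\cT_{j-1}$.
Call them \emph{bad} if $a=y^\flat$ for some $y\in Y$; then none of them is in
$\cT_j$. Otherwise $a$ is non--zero on $Y^\perp/Y$, and by \eqref{e:lin} the number
of completions in $\cT_j$ is $q^{2n-j}(1-\ep t^i)$. If $\pi_j$ is the proportion of
bad tuples in $\cT_{j-1}$, we obtain
\[ (1-\pi_j)(1-t^i)|\cT_{j-1}|\leq q^j|\cT_j|\leq(1+t^i)|\cT_{j-1}|. \]
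Clearly $\pi_1=0$. It remains to show, for $j\geq2$ and $\nu=i+1$, that
\begin{equation}\label{e:bad}
(1-t)\pi_j\leq2t^{2\nu-\min(\nu,h(\varphi))}.
\end{equation}

Changing the basis of $Y$ and rescaling $x_j$ preserves badness and the point
$\langle y\rangle$. So at least a proportion $1-t$ of the bad tuples have
$y\notin Y'=\langle x_1,\dots,x_{j-2}\rangle$. To count these, fix all entries
except $x_{j-1}$ and $x_j$. On $Y'^\perp/Y'$, which has Witt index $\nu$, write the
resulting $2$--form as $B(\tau x,x')$. The map $\tau$ is skew--adjoint of rank $2h$,
where $h\leq\min(\nu,h(\varphi))$. In a bad completion with $y\notin Y'$, the class
of $x_{j-1}$ is an eigenvector of $\tau$ with non--zero eigenvalue. The eigenspaces
for $c\neq0$ and $-c$ have equal dimension and lie in the image of $\tau$. Hence
there are at most $2(q^h-1)$ such eigenvectors, and we may assume $h\geq1$.

On the other hand, every singular vector outside $\ker\tau$ occurs as the class of
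$x_{j-1}$, and all classes which occur have equally many completions. There are at
least $q^{2\nu}(1-t^h)$ such vectors. For $h<\nu$ this follows from \eqref{e:out},
and for $h=\nu$ from $|\ker\tau|=q$. The ratio of the two counts is at most
$2t^{2\nu-h}$, which proves \eqref{e:bad}.
\qed\end{proof}
Theorem~\ref{t:comp} and \eqref{e:sub} give Main Result~\ref{m3}.

\begin{theo}\label{t:odd}
If $s\geq3$ and $\varphi$ is not decomposable, then
$w(\varphi)\geq(1-t^s)\bigl(1+\frac{t^s}{1-t^2}\bigr)$.
\end{theo}
\begin{proof}
Write the lower bound of Theorem~\ref{t:comp} as $(1-t^s)\Pi$. Since $t\leq1/3$,
\[ 1-\Pi\leq\frac{t^{s+1}}{1-t}+\frac{2t^{s+1}}{(1-t)^2}\leq2t^s. \]
As $g(\varphi)\geq1+t^2$, we get $\Pi g(\varphi)\geq1+t^2-\frac{20}{9}t^s$. This is
at least $1+\frac98t^s$ when $q^{s-2}\geq4$, which suffices.

There remains $q=s=3$, where we need $\Pi g(\varphi)\geq25/24$. If
$h(\varphi)\leq2$, then $\Pi\geq1-\frac1{54}-\frac1{216}$ and
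$g(\varphi)\geq\frac{10}9$, and this is enough.

For $h(\varphi)\geq3$ we use the fact that $g(\varphi)\geq g(\gamma)$, where
$\gamma=\iota_x\varphi$ is regarded as a form on $V/x$. Indeed, a $k$--subspace of
$V/x$ on which $\gamma\neq0$ contains $q^{k-1}$ points of the support of $\gamma$,
and it has $(q-1)q^{k-1}$ lifts in the support of $\varphi$. Adding the subspaces
through $x$ gives $\wt_\cG(\varphi)\geq q^{\dim V-k}\wt_\cG(\gamma)$. Contracting
repeatedly, we obtain $g(\varphi)\geq1+t^2+t^4=\frac{91}{81}$. Thus
\[ \Pi g(\varphi)\geq\frac{26}{27}\Bigl(\frac{53}{54}\Bigr)^2\frac{91}{81}
=\frac{6646094}{6377292}>\frac{25}{24}. \]
\qed\end{proof}

\section{Even characteristic}\label{s:even}
In this section $q$ is even. The comparison of Section~\ref{s:odd} now fails,
because non--zero forms can vanish on $\Delta_k$. The form $B$ is alternating, and
its radical is the nucleus $\langle z\rangle$. Projection from $z$ identifies
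$\Delta_k$ with the set of totally isotropic $k$--subspaces of $V/z$. We first study
forms on symplectic spaces and then return to $V$.

\subsection{Symplectic spaces and cones}
We say \emph{isotropic} for totally isotropic. For a $k$--form $\varphi$ on an
alternating space, let $S(\varphi)$ be the set of isotropic $k$--subspaces on which
it is non--zero. Call $\varphi$ \emph{null} if $S(\varphi)$ is empty. The null forms
make up an ideal of the exterior algebra. We write $\equiv$ for congruence modulo
this ideal and call the classes \emph{words}.

Let $U$ be a symplectic space of dimension $2n$, and let $\sigma=n-k\geq0$. For a
$k$--form on $U$ put $v(\varphi)=|S(\varphi)|/q^D$. Counting incident pairs, as
in~\cite{N,CG16}, gives
\begin{equation}\label{e:pt}
(1-t^k)\,v(\varphi)=t^{2n}\sum_{x\neq0}v(\varphi_x).
\end{equation}

A \emph{cone} over $U$ is an alternating space $\langle e\rangle\oplus U$ with
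radical $\langle e\rangle$; we keep for it the values $D$ and $\sigma$ of $U$. A
$k$--form on it can be written $\varphi=e^*\wedge\gamma+\delta$, with $\gamma$ and
$\delta$ forms on $U$. Put $v(\varphi)=|S(\varphi)|/q^{D+k}$ and
\[ b(\varphi)=t^D\,|\{X\in S(\delta):\gamma|_X=0\}|. \]
An isotropic $k$--subspace $X\leq U$ with $\gamma|_X\neq0$ contains $q^{k-1}$
elements of $S(\gamma)$ and has $(q-1)q^{k-1}$ lifts in $S(\varphi)$. Together with
the subspaces through $e$, this accounts for $q^{2\sigma+2}|S(\gamma)|$ elements of
$S(\varphi)$. Since $D(k-1,n)+2\sigma+2=D+k$, we obtain
\begin{equation}\label{e:cone}
v(\varphi)=v(\gamma)+b(\varphi).
\end{equation}

A non--zero decomposable form $\psi$ on $U=V/z$ has a kernel in $V$ which contains
$z$, so $\ep=0$. By Lemma~\ref{l:dec},
\begin{equation}\label{e:sdec}
\prod_{i=1}^{\lfloor k/2\rfloor}(1-t^{2\sigma+2i})\leq v(\psi)\leq1.
\end{equation}
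On a cone, a decomposable form has $\gamma=0$ or $b=0$, so again $v(\psi)\leq1$.
Moreover, \emph{a non--zero decomposable $k$--form on an alternating space of rank
at least $2k$ is not null}. To see this, use induction on the radical: contract with
a radical vector, or factor it out if the contraction is zero.

For a form $\varphi$ on $U$, let $Z(\varphi)$ consist of $0$ and the vectors $x$
with $\varphi_x\equiv0$.

\begin{lemma}\label{l:Z}
If $R$ is a largest subspace contained in $Z=Z(\varphi)$, then $|Z|\leq|R|+q^n$.
\end{lemma}
\begin{proof}
For an isotropic $k$--subspace $X$, consider the quadratic form
$G(x)=(x^\flat\wedge\iota_x\varphi)(X)$. It vanishes at $x$ if $X\subseteq x^\perp$.
Otherwise it is a non--zero multiple of $\varphi(\langle x,X\cap x^\perp\rangle)$,
and every isotropic $k$--subspace through $x$ arises in this way. So $Z$ is the set
of common zeros of these quadratic forms.

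Suppose $e,f\in Z$ and $B(e,f)=1$, and put $P=\langle e,f\rangle^\perp$. For
$p\in P$, the isotropic $k$--subspaces through $f+p+ce$ are spanned by this vector
and the vectors $y_i+B(y_i,p)e$, where $Y=y_1\wedge\dots\wedge y_{k-1}$ runs over
the isotropic $(k-1)$--subspaces of $P$. Let $Y_p$ be the contraction of $Y$ with
$p^\flat$; it is zero or represents $Y\cap p^\perp$. The value of $\varphi$ on such
a subspace is
\[ \varphi\bigl((f+p+ce)\wedge(Y+e\wedge Y_p)\bigr)
=\varphi(p\wedge Y)+\varphi(e\wedge f\wedge Y_p), \]
because the other terms are zero or are values on isotropic subspaces through $e$
or $f$. This is linear in $p$, independent of $c$ and symmetric in $e$ and $f$.
Hence there is a subspace $R_0=\langle e,f\rangle\oplus P_0$, with $P_0\leq P$, such
that $Z\setminus P=R_0\setminus P$. In characteristic $2$ every quadratic form
satisfies
\[ G(p)=\sum_{u\in\{e,f,e+f\}}\bigl(G(u+p)+G(u)\bigr). \]
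So $P_0\subseteq Z$, and therefore $R_0\subseteq Z$. It follows that
$|Z\setminus e^\perp|\leq(1-t)|R|$ for every $e\in Z$.

We finish with the usual expander mixing argument. Let $\chi$ be a non--trivial
additive character of $\FF_q$. As $Z$ is closed under scalars, for $e\in Z$ we have
\[ \sum_{x\in Z}\chi(B(e,x))=|Z|-\frac{|Z\setminus e^\perp|}{1-t}\geq|Z|-|R|. \]
The matrix $(\chi(B(e,x)))_{e,x\in U}$ is $q^n$ times a unitary matrix. So the sum
of the left hand sides over $e\in Z$ is at most $q^n|Z|$.
\qed\end{proof}

\begin{lemma}\label{l:min}
Let $\psi\neq0$ be a decomposable $k$--form on $U$ or on a cone over $U$. If
$S(\varphi)\subseteq S(\psi)$, then $\varphi\equiv c\psi$ for some $c\in\FF_q$.
\end{lemma}
\begin{proof}
For a non--null form on $U$, the set $Z$ meets each element of the support
trivially. By Lemma~\ref{l:Z}, $t^{2n}|Z|\leq2t^k\leq t^{k-1}$. Induction with
\eqref{e:pt}, starting from $v=1$ for $k=1$, gives $v\geq(1-t)/(1-t^k)$. Thus every
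non--null form on $U$ has $v>1-t$, and by \eqref{e:cone} the same holds on a cone.
Since $\sum_{c}v(\varphi-c\psi)=(q-1)v(\psi)\leq q-1$, some $\varphi-c\psi$ is null.
\qed\end{proof}

For a form $\varphi$ on $U$, put $F(\varphi)=\{a\in U^*:a\wedge\varphi\equiv0\}$.
This is a subspace of $U^*$.

\begin{lemma}\label{l:F}
Let $\sigma\geq1$ and let $\varphi$ be non--null.
\begin{enumerate}
\item[(1)] A non--zero $a$ lies in $F(\varphi)$ if and only if $\varphi$ is null on
$\ker a$. In particular, $\dim F(\varphi)\leq k$.
\item[(2)] If $A\leq F(\varphi)$ has dimension $k-1$, then
$\varphi\equiv\lambda\wedge\det A$ for some $\lambda\in U^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The `if' part is clear. Let $a\in F(\varphi)$ and let $X\subseteq\ker a$ be
isotropic. If $a(x)\neq0$ for some $x\in X^\perp$, then evaluating $a\wedge\varphi$
on $\langle x,X\rangle$ gives $\varphi(X)=0$. Otherwise $a=u^\flat$ and
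$X=u\wedge Y$. Take $y\in X^\perp\setminus X$. The first case applies to
$(u+y)\wedge Y$ and $y\wedge Y$, so again $\varphi(X)=0$. Consequently $F(\varphi)$
embeds in $X^*$ for any $X\in S(\varphi)$.

(2) We may assume $k\geq2$. Put $K=\ker A$ and $R=K\cap K^\perp$; then
$\dim K/R\geq4$. By (1), $A$ restricts injectively to each element of $S(\varphi)$.
For $x\in K\setminus R$, Lemma~\ref{l:min} applied to $\varphi_x$ gives a scalar
$\lambda(x)$ with
\[ \varphi(x\wedge Y)=\lambda(x)\det A(Y)\quad
\text{for all isotropic }Y\subseteq x^\perp. \]
Let $\ell\leq K$ be a $2$--space with $\ell\cap R=0$. Then $\det A$ is non--zero on
$\ell^\perp$, which has rank at least $2(k-1)$. So a single $Y$ with
$\det A(Y)\neq0$ serves for all $x\in\ell$, and $\lambda$ is linear on $\ell$.

For $u\in K$, consider $\lambda(x+u)-\lambda(x)$ with
$x\in K\setminus\langle u,R\rangle$. If $u\notin R$, it equals $\lambda(u)$. If
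$u\in R$, it does not depend on $x$, because for $x,x'$ independent modulo $R$,
\[ \lambda(x+u)+\lambda(x')=\lambda(x+x'+u)=\lambda(x)+\lambda(x'+u). \]
This extends $\lambda$ to $K$. The extension is homogeneous, and taking
$x\notin\langle u,u',R\rangle$ shows that it is additive. Extend it further to a
linear form on $U$.

Both $\varphi$ and $\lambda\wedge\det A$ vanish on an isotropic $X$ unless $X\cap K$
is a point $\langle x\rangle$. In that case $X+K=U$, so $x\notin R$ and the two
values agree.
\qed\end{proof}

Put $\kappa_0=1-\frac32t^2$ and $\kappa_\sigma=1-\frac43t^{2\sigma+2}$ for
$\sigma\geq1$. This sequence is increasing.

\begin{lemma}\label{l:kappa}
\begin{enumerate}
\item[(1)] A non--decomposable word on $U$ has $t^{2n}|Z|\leq t^{k+1}+t^n$. If
$\sigma\geq1$, then $t^{2n}|Z|\leq t^{k+2}+t^n$.
\item[(2)] Every non--zero word on $U$, or on a cone over $U$, has
$v\geq\kappa_\sigma$.
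\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $R$ be as in Lemma~\ref{l:Z}. It meets every element of $S(\varphi)$
trivially, so its codimension is at least $k$. Lemma~\ref{l:min} excludes
codimension $k$. Suppose $\sigma\geq1$ and $R=\ker\langle a_0,\dots,a_k\rangle$ has
codimension $k+1$. Put $\psi_i=\bigwedge_{j\neq i}a_j$. On the cone $\ker a_i$,
Lemma~\ref{l:min} gives $\varphi\equiv c_i\psi_i$. So $\varphi-\sum c_i\psi_i$ is
null on each $\ker a_i$, and hence null by Lemma~\ref{l:F}(1). But $\sum c_i\psi_i$
is a $k$--form in $k+1$ variables, so it is decomposable. This is a contradiction.

(2) By \eqref{e:cone} it is enough to treat $U$. Let $\sigma\geq1$. Decomposable
words satisfy the bound by \eqref{e:sdec}. The others have $t^{2n}|Z|\leq t^k$, so
\eqref{e:pt} and induction on $k$ apply.

For $\sigma=0$ the same induction gives
\[ v\geq(1-t^2)\prod_{j=3}^k\Bigl(1-\frac{t^{j+1}}{1-t^j}\Bigr). \]
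Here the factor with $j=2i-1$ covers the factor $1-t^{2i}$ of \eqref{e:sdec}, and
for $k=2$ we use $t^3/(1-t^2)\leq t^2$. The right hand side is at least
$1-t^2-t^4(1+t)/(1-t^3)\geq\kappa_0$.
\qed\end{proof}

\subsection{Non--decomposable words on symplectic spaces}
The next lemma is an isotropic counterpart of a case of the minimum distance theorem
for Schubert codes~\cite{X}.

\begin{lemma}\label{l:b}
Let $\sigma\geq1$ and let $\varphi=e^*\wedge\gamma+\delta$ be a non--decomposable
word on a cone over $U$. If $\gamma\equiv\det A\neq0$, then
$b(\varphi)\geq t^2\kappa_{\sigma-1}$.
\end{lemma}
\begin{proof}
Let $a$ run over the points and $L$ over the lines of $\PG(A)$. Let $S_a$ and $S_L$
be the sets of elements of $S(\delta)$ contained in $\ker a$ and in $\ker L$. Then
$q^Db(\varphi)=|\bigcup_aS_a|$.

The subspace $A_0=A\cap F(\delta)$ is proper, since otherwise Lemma~\ref{l:F}(2)
gives $\varphi\equiv(e^*+\lambda)\wedge\det A$. For $a\in A_0$ the set $S_a$ is
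empty. For $a\notin A_0$, Lemma~\ref{l:kappa} on the cone $\ker a$ gives
$|S_a|\geq\kappa_{\sigma-1}q^{D-k}$.

If $A_0$ has codimension $1$, then $q^{k-2}$ of the sets $S_a$ are non--empty. They
are disjoint, because every $L$ meets $A_0$, and the lemma follows. Otherwise at
least $q^{k-2}(1+t)$ of them are non--empty, and it suffices to prove
\begin{equation}\label{e:union}
\Bigl|\bigcup_aS_a\Bigr|\geq\frac{q}{q+1}\sum_a|S_a|.
\end{equation}

Fix $L$ and put $\ell=(\ker L)^\perp$. For $X\in S_L$ and a hyperplane $Y$ of $X$,
call $(X,Y)$ \emph{admissible} if $Y\cap\ell=0$, or if $\ell\subseteq X$ and
$\ell\not\subseteq Y$. Each $X\in S_L$ is in at least $q^{k-1}$ admissible pairs.

Let $Y$ occur in such a pair. The elements of $S(\delta)$ through $Y$ form an affine
space of dimension $2\sigma+1$, and those in $S_L$ form a subspace of codimension
$2-\dim(Y\cap\ell)$. If $Y\cap\ell=0$, there are $q^2-1$ elements outside $S_L$ for
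each one inside. If $Y\cap\ell\neq0$, the only admissible pair is $(Y+\ell,Y)$, and
there are $q^{2\sigma}(q-1)\geq q^2-1$ elements outside $S_L$. Each of these outside
elements $X'$ lies in some $S_a$ with $a\in L$, and it determines
$Y=X'\cap\ker L$. Hence
\[ \sum_{a\in L}|S_a|\geq(q^2-1)q^{k-1}|S_L|. \]
Each point $a$ is on $[k-2]<q^{k-2}/(q-1)$ lines, so
$q\sum_L|S_L|\leq\frac1{q+1}\sum_a|S_a|$.

Finally, an element which lies in exactly $[c]\geq1$ of the sets $S_a$ lies in at
least $[c-1]$ of the sets $S_L$, and $[c]-q[c-1]=1$. Thus
$|\bigcup_aS_a|\geq\sum_a|S_a|-q\sum_L|S_L|$, and \eqref{e:union} follows.
\qed\end{proof}

\begin{lemma}\label{l:E}
Let $\sigma\geq2$ and let $\varphi$ be a non--decomposable word on $U$. Let $E$ be
the set of vectors $e\notin Z(\varphi)$ such that $\varphi$ restricts to a
decomposable word on $e^\perp$. Then $|E|\leq(q+1)q^{k+1}$.
\end{lemma}
\begin{proof}
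By Lemma~\ref{l:F}, $\dim F(\varphi)\leq k-2$. Take $e_0\in E$, with
$\varphi\equiv\det A$ on $e_0^\perp$. Then $e_0^\flat\notin F(\varphi)$. The linear
forms whose restriction lies in $A$ make up a space of dimension $k+1$. Choose one
of them, $a_0$, outside $\langle F(\varphi),e_0^\flat\rangle$, and put
$L=\langle e_0^\flat,a_0\rangle$. Then $L\cap F(\varphi)=0$ and $\varphi$ is null on
$\ker L$.

Let $e\in E$, and let $\varphi\equiv\psi$ on $e^\perp$ with $\psi$ decomposable.
Note that $\iota_e\psi\neq0$. We claim that $a\wedge\psi=0$ on $e^\perp$ for some
non--zero $a\in L$. If not, then $J=e^\perp\cap\ker L$ has codimension $3$ and
$\psi|_J\neq0$. The radical of $J$ has dimension $1$ or $3$. In the first case $J$
has rank $2n-4\geq2k$. In the second case $e$ lies in the radical, $J$ has rank
$2n-6\geq2(k-1)$, and $\iota_e\psi|_J\neq0$. Either way $\psi|_J$ is not null, which
contradicts the choice of $L$.

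By the claim, $a\wedge\varphi$ is null on $e^\perp$, that is,
$e^\flat\in F(a\wedge\varphi)$. Up to scalars there are $q+1$ forms
$a\wedge\varphi$, none of them null. By Lemma~\ref{l:F}(1), each space
$F(a\wedge\varphi)$ has dimension at most $k+1$.
\qed\end{proof}

For $\sigma\geq2$ put $\theta_\sigma=\kappa_\sigma+t^2(1-t^2)\kappa_{\sigma-2}$.
This sequence is increasing, and since $t\leq1/2$,
\begin{equation}\label{e:theta}
\theta_2>1+t^2-\tfrac52t^4\geq1+\tfrac38t^2,\qquad\theta_3\geq1+\tfrac23t^2.
\end{equation}

\begin{theo}\label{t:sp}
If $\sigma\geq2$, every non--decomposable word $\varphi$ on $U$ has
$v(\varphi)\geq\theta_\sigma$.
\end{theo}
\begin{proof}
We use induction on $k$ with $\sigma$ fixed; for $k=1$ there is nothing to prove.
Write $\theta=\theta_\sigma$ and $y=\theta-\kappa_\sigma$.

For $e\neq0$ the hyperplane $e^\perp$ is a cone with parameter $\sigma-1$. Put
$b_e=b(\varphi|_{e^\perp})$. Counting the pairs $(e,X)$ with $X\in S(\varphi)$ and
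$X\subseteq e^\perp$, and using \eqref{e:cone}, we find
\[ t^{2n}\sum_{e\neq0}\bigl(v(\varphi_e)+b_e\bigr)=(1-t^{k+2\sigma})\,v(\varphi). \]
Define $u(e)=v(\varphi_e)+(1-t^2)b_e$ and $u(0)=0$. Together with \eqref{e:pt}, the
last identity gives
\begin{equation}\label{e:u}
t^{2n}\sum_eu(e)=\bigl(1-t^{k+2}-(1-t^2)t^{k+2\sigma}\bigr)v(\varphi).
\end{equation}

For $e\notin Z\cup E$ we have $u(e)\geq\theta$. This holds by induction if
$\varphi_e$ is non--decomposable, and by Lemma~\ref{l:b} otherwise. For $e\in E$ we
have $u(e)\geq\kappa_\sigma=\theta-y$. For $e\in Z$ we have
$u(e)\geq(1-t^2)\kappa_{\sigma-1}\geq\frac{11}{16}$, except for the at most
$q^{k-2}$ vectors with $e^\flat\in F(\varphi)$. By Lemmas~\ref{l:kappa}
and~\ref{l:E}, the left hand side of \eqref{e:u} is at least
\[ \theta-t^{k+2}\Bigl((1+t^{\sigma-2})\bigl(\theta-\tfrac{11}{16}\bigr)
+(1+t)t^{2\sigma-4}y\Bigr)-t^{k+2\sigma+2}. \]
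Since $t^2\leq(1-t^2)\theta$, it remains to check that the expression in the large
brackets is at most $\theta$. We have $\theta\leq1+y$. For $\sigma=2$ it suffices
that $1+\frac52y\leq\frac{11}8$, which holds as $y\leq\frac18$. For $\sigma\geq3$ it
suffices that $\frac12+\frac78y\leq\frac{33}{32}$, which holds as $y\leq\frac14$.
\qed\end{proof}

\subsection{Non--decomposable words on the quadric}
\begin{theo}\label{t:even}
Let $\varphi$ be a non--decomposable word of $\cC_{k,n}$. If $s\geq3$, then
$w(\varphi)\geq(1-t^s)\bigl(1+\frac{t^s}{1-t^2}\bigr)$. If $s=2$, then
$w(\varphi)>W_3$.
\end{theo}
\begin{proof}
Regard $V$ as a cone with radical $\langle z\rangle$ and parameter $\sigma=s-1$, and
write $\varphi=z^*\wedge\gamma+\delta$. Null forms vanish on $\Delta_k$, so
$\varphi$ is also non--decomposable as a word on the cone.

Let $Y\in\Delta_{k-1}$ with $\gamma(Y)\neq0$. Then $\varphi_Y(z)\neq0$, so by
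\eqref{e:lin} at least $q^{2s-1}(1-t^s)$ points of the support of $\varphi$ contain
$Y$. Each of these points contains $q^{k-1}$ such subspaces $Y$. Since
$D(k-1,n)=D-2s+k$, we obtain, for any form $\varphi$,
\begin{equation}\label{e:red}
w(\varphi)\geq(1-t^s)v(\gamma)+b(\varphi).
\end{equation}

If $\gamma$ is not null, then $w(\varphi)\geq(1-t^s)\theta_s$. This follows from
Theorem~\ref{t:sp} when the word $\gamma$ is non--decomposable, and from
Lemmas~\ref{l:kappa} and~\ref{l:b} otherwise. By \eqref{e:theta} we have
$\theta_s\geq1+\frac23t^2\geq1+t^s/(1-t^2)$ for $s\geq3$, and
$\theta_2>(1+t^2)(1-t^3)$. This gives both bounds.

If $\gamma$ is null, then $w(\varphi)=v(\delta)$ and the word $\delta$ is
non--decomposable. For $s\geq3$ we get $w(\varphi)\geq\theta_2>1+\frac38t^2$, while
the required bound is less than $1+t^{s+2}/(1-t^2)\leq1+\frac16t^2$. For $s=2$ we
get $w(\varphi)\geq\kappa_1>1-t^3>W_3$.
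\qed\end{proof}

\section{Words of small weight}\label{s:small}
From now on $q$ is arbitrary. Lemma~\ref{l:dec} and Theorems~\ref{t:odd}
and~\ref{t:even} prove part (i) of Main Result~\ref{m1}; note that
\[ (1-t^s)\Bigl(1+\frac{t^s}{1-t^2}\Bigr)=1+\frac{t^{s+2}-t^{2s}}{1-t^2}>1
\qquad\text{for }s\geq3. \]
By \eqref{e:order}, the smallest weights are those listed in part (ii).

For $k<n$, distinct decomposable forms give distinct words. Indeed, suppose that
$\det A$ and $\det A'$ give the same word and let $a\in A$. Then $a\wedge\det A'$
vanishes on $\Delta_{k+1}$, so it is zero by Lemma~\ref{l:dec}. Hence $A=A'$.

It remains to count the kernels of type $(2j+1,1)$. Such a kernel is given by
$R\in\Delta_{k-2j-1}$ and a hyperbolic subspace of dimension $2s+2j$ of $R^\perp/R$.
By Witt's theorem, the number of these subspaces is
\[ \frac{|\mathrm O(2s+4j+1,q)|}{|\mathrm O^+(2s+2j,q)|\,|\mathrm O(2j+1,q)|}
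=\frac12q^{(s+j)(2j+1)}(q^{s+j}+1)\genfrac{[}{]}{0pt}{}{s+2j}{j}_{q^2}. \]
This completes the proof of Main Result~\ref{m1}. The extension to $k=n-1$ for $q$
even follows in the same way from the case $s=2$ of Theorem~\ref{t:even}.

The next lemma, with $s=2$, shows that part (i) fails for $k=n-1$.

\begin{lemma}
For $3\leq k<n$ there is a non--decomposable word with $w=(1-t^s)(1+t^2)$.
\end{lemma}
\begin{proof}
Write $V=H\perp\langle z\rangle$, where $H=\ker z^*$ is hyperbolic. Let $M$ be a
generator of $H$ and $\psi\neq0$ a $(k-1)$--form on $H/M$. The form $z^*\wedge\psi$
is non--zero on $X$ exactly when $X\not\subseteq H$ and $X\cap H$ maps onto a
$(k-1)$--subspace of $H/M$ on which $\psi\neq0$. The isometries fixing $z$ and $M$
induce $\mathrm{GL}(H/M)$, so $w(z^*\wedge\psi)/g(\psi)$ does not depend on $\psi$.
Taking $\psi$ decomposable shows that this ratio is $W_1$.

As $2\leq k-1\leq n-2$, we can choose $\psi$ with $g(\psi)=1+t^2$; see~\cite{DD}.
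For $q$ odd the resulting word is non--decomposable, since evaluation is injective
by Theorem~\ref{t:comp}. For $q$ even, \eqref{e:red} shows that the word determines
$\gamma=\psi$ up to a null form. The same transitivity argument gives
$v(\psi)=1+t^2$, so $\gamma$ is non--decomposable by \eqref{e:sdec}. Hence so is the
word.
\qed\end{proof}

\section{Higher weights}\label{s:high}
Throughout this section $2\leq k\leq n-2$, so $s\geq3$, and $m=2n-k+2=2s+k$. As
in~\cite{GPP} for Grassmann codes, we separate the subcodes all of whose words are
decomposable from the others. We call the former \emph{decomposable subcodes}. For
$s+1\leq r\leq m$ put
\[ u_r=t^{r-1}-t^{\min(r+s,\,m-1)},\qquad\alpha_r=W_3-W_1u_r. \]
From the ratios preceding \eqref{e:order} and from $W_3>W_1\geq\frac78$ we get
\begin{equation}\label{e:gaps}
W_3-W_1\geq\tfrac13t^s,\qquad W_5-W_3\geq\tfrac13t^{s+1}.
\end{equation}

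\subsection{Decomposable subcodes}
Call $\det A$ and $\det A'$ \emph{adjacent} if $\dim(A\cap A')=k-1$. It is classical
that a set of pairwise adjacent forms lies in a linear space of decomposable forms
of one of two kinds; see~\cite{GPP}. The \emph{first kind} consists of all forms
whose kernel lies in a fixed subspace $K'$ of codimension $k-1$, and has dimension
$m$. The \emph{second kind} consists of all forms whose kernel contains a fixed
subspace $K''$ of codimension $k+1$, and has dimension $k+1$. Two distinct such
spaces meet in dimension at most $2$.

\begin{lemma}\label{l:kind}
Every decomposable subcode comes from a subspace of a space of the first or second
kind.
\end{lemma}
\begin{proof}
Let $\det A_1$ and $\det A_2$ give independent words of the subcode, and let
$\det A_3$ give their sum. For $a_1\in A_1$ and $a_2\in A_2$, the form
$a_1\wedge a_2\wedge\det A_3$ vanishes on $\Delta_{k+2}$. So it is zero by
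Lemma~\ref{l:dec}. Hence $A_1$ and $A_2$ have the same $1$--dimensional image in
$V^*/A_3$, and the two forms are adjacent.
\qed\end{proof}

\begin{lemma}\label{l:first}
For $s+1\leq r\leq m$, the least value of $\bar w$ on the $r$--dimensional subcodes
of the first kind is $\alpha_r$. Moreover, $\alpha_{s+1}=W_1(1-t^{s+1})$.
\end{lemma}
\begin{proof}
The kernels of such a subcode $\Phi$ are the hyperplanes of $K'$ through a subspace
$K_0$ of dimension $m-r$. Its support consists of the $X$ which meet $K'$ in a single
point, lying outside $K_0$. Let $K'$ have type $(\rho,\ep)$, and let $q^{m-1}u$ be
the number of singular vectors in $K_0\setminus R(K')$. By Lemma~\ref{l:dec}(1),
\eqref{e:sub} and \eqref{e:step},
\[ \bar w(\Phi)=W(\rho+2,\ep)-W(\rho,\ep)\,u,\qquad u\leq t^{r-1}-t^{m-1}. \]

Suppose $(\rho,\ep)=(1,1)$. Then $\dim R(K')=k-2$, and $K'/R(K')$ has Witt index
$s+1$. If $K_0$ is totally singular, its image in $K'/R(K')$ has dimension at most
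$\min(m-r,s+1)$. This gives $u\leq u_r$, with equality for a suitable $K_0$. If
$K_0$ is not totally singular, at most $\frac34$ of its vectors are singular, so
again $u\leq u_r$. Thus the least value for this type is $\alpha_r$. For $r=s+1$
this equals $W_1(1-t^r)$, which is a lower bound for every subcode.

For any other type and $r\geq s+2$, we have $W(\rho+2,\ep)\geq W_5$ by
\eqref{e:order}, and
\[ W(\rho,\ep)u-W_1u_r\leq(u-u_r)+t^s(u+u_r)\leq t^{r+s}+2t^{r+s-1}
\leq\tfrac5{16}t^{s+1}. \]
By \eqref{e:gaps}, $\bar w(\Phi)>\alpha_r$.
\qed\end{proof}

\begin{lemma}\label{l:second}
Let $k\geq s+1$. The least value of $\bar w$ on the $(k+1)$--dimensional subcodes of
the second kind is
\[ \beta=W_1(1-t^{k+1})+(1-t)t^{s+k}, \]
and $\beta<\alpha_{k+1}$. There is a $k$--dimensional subcode whose non--zero words
all have minimum weight.
\end{lemma}
\begin{proof}
Put $R=R(K'')$. Every kernel $K\supset K''$ with $K\not\subseteq R^\perp$ has the
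same type as $K''$. If this type is $(1,1)$, the only other kernel is $R^\perp$
itself, of type $(0,0)$. This gives $\bar w=\beta$. A hyperplane of the subcode
which avoids the exceptional words gives the last assertion.

For any other type, at least $q^k$ kernels are not of type $(1,1)$. For $R\neq0$
this was just seen, and for $R=0$ every kernel has $\rho\geq k-1\geq3$. Then
\eqref{e:gaps} gives $\bar w\geq W_1(1-t^{k+1})+\frac13(1-t)t^s>\beta$. Finally,
\[ \alpha_{k+1}-W_1(1-t^{k+1})\geq\tfrac13t^s-t^k(1-t)\geq\tfrac1{12}t^s>t^{s+k}. \]
\qed\end{proof}

\subsection{Arbitrary subcodes}
\begin{lemma}\label{l:frac}
Let $\Phi$ be a subcode of dimension at least $5$ which is not decomposable. Then at
least a proportion $(1-t)(1-t^2)$ of its words are non--decomposable.
\end{lemma}
\begin{proof}
We first show that any subcode $\Psi$ which is not decomposable carries a non--zero
quadratic form vanishing on its decomposable words. If any two independent
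decomposable words of $\Psi$ are adjacent, the decomposable words form a proper
subspace, and the square of a linear form will do.

Otherwise $\Psi$ contains $\det A_1$ and $\det A_2$ such that
$\psi=a\wedge a'\wedge\det A_1\neq0$ for some $a,a'\in A_2$. We build
$X\in\Delta_k$ with $\det A_2(X)\neq0$ and $\psi_X\neq0$, one vector at a time. At
each stage we have two non--zero decomposable forms, of degrees $j\geq1$ and $j+2$,
on a space of Witt index $\nu\geq j+2$. For a singular vector $x$ we have
$(\det A)_x\neq0$ whenever $x\notin\ker A$ and $x^\flat\notin A$. By \eqref{e:out},
the proportion of singular vectors which suit both forms is at least
\[ (1-t^\nu)(2-t^j-t^{j+2})-1-t^{2\nu-j}-t^{2\nu-j-2}
\geq\tfrac78\cdot\tfrac{11}8-1-\tfrac1{32}-\tfrac18>0. \]
So $X$ exists. By Lemma~\ref{l:dec} it lies in some $T\in\Delta_{k+2}$ with
$\psi(T)\neq0$. The restrictions of $\det A_1$ and $\det A_2$ to $T$ are non--zero,
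and their factors span $T^*$. Hence their sum is not decomposable. Restriction to $T$
is well defined on words, so a Pl\"ucker relation on $T$ is the required quadratic
form.

By \eqref{e:sing}, a non--zero quadratic form is non--zero on a proportion at least
$(1-t)(1-t^2)$ of the vectors, unless its zero set is a pair of hyperplanes
$\Phi_1,\Phi_2$. In that case the proportion is $(1-t)^2$. The subcodes $\Phi_1$ and
$\Phi_2$ meet in dimension at least $3$. If both were decomposable, they would lie in
the same space of the first or second kind, and so would $\Phi$. So one of them is
not, and at least a proportion $(1-t)^2$ of its words are non--decomposable. The total
is at least $(1-t)^2(1+t)$.
\qed\end{proof}

\begin{theo}\label{t:other}
If $\Phi$ is not decomposable and has dimension $r$ with $s+2\leq r\leq m$, then
$\bar w(\Phi)>\alpha_r$.
\end{theo}
\begin{proof}
By Main Result~\ref{m1} and Lemma~\ref{l:frac},
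\[ \bar w(\Phi)/W_1\geq1-t^r+(1-t)t^s,\qquad\text{while}\qquad
\alpha_r/W_1=1+(1-t)t^s-t^{2s+1}-u_r. \]
For $r<m$ we have $u_r\geq t^{r-1}-t^r\geq t^r$. For $r=m$ we have $u_r=0$ and
$t^r<t^{2s+1}$.
\qed\end{proof}

Every $r$--dimensional subcode has $\bar w\geq W_1(1-t^r)$, with equality exactly
when all its non--zero words have minimum weight. By Lemmas~\ref{l:first}
and~\ref{l:second}, such subcodes exist for $r\leq\max(k,s+1)$. For larger $r\leq m$,
Theorem~\ref{t:other} and Lemma~\ref{l:kind} leave only subcodes of the two kinds.
The least value of $\bar w$ is then $\beta$ if $r=k+1$, and $\alpha_r$ if
$r\geq k+2$. By \eqref{e:sub}, this is Main Result~\ref{m2}.

\end{document}
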